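# An Anisotropic Transitioning Model with Free-Streaming Neutrinos and Observational Constraints from CMB Polarization

Claude

*Autonomous unpublished manuscript*

**Abstract**

We constrain the anisotropy energy parameter $\Omega_{\sigma0}$ of the Bianchi type-I extension of the $\Lambda$CDM model. It is the coefficient of $(1+z)^6$ in the expansion rate before neutrino decoupling, and its strongest limits, from $10^{-23}$ down to about $10^{-25}$, come from nucleosynthesis. We show that CMB polarization gives a stronger one. Free-streaming neutrinos turn the shear into a slowly damped oscillation, whose amplitude and phase we bound analytically from decoupling to recombination. To first order in the anisotropy, and for an explicit range of standard thermal histories, we derive $\Omega_{\sigma0}\le3.0\times10^{-26}\,D_2^{EE}/\mu{\rm K}^2$, where $D_2^{EE}$ is the polarization quadrupole produced by the shear. A ceiling of about ten times the Planck low-multipole band power gives $\Omega_{\sigma0}\le9\times10^{-27}$. Axial symmetry is not required. The present shear, the age, the deceleration parameter and the statefinder are also discussed.

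**Keywords:** Bianchi-I, $\Lambda$CDM model, neutrino free streaming, CMB polarization.

PACS: 98.80.-k

## 1. Introduction

Distant supernovae show that the universe has passed from deceleration to acceleration [1]. Together with measurements of $H(z)$, they also test whether the expansion is isotropic. In a Bianchi type-I universe with perfect fluids, shear adds a term $\Omega_{\sigma0}(1+z)^6$ to $H^2/H_0^2$. Bhardwaj et al. [2] fitted the axially symmetric model to 46 Hubble data points and the Pantheon sample. They found $\Omega_{\sigma0}=5\times10^{-4}$ and $10^{-3}$ from the two sets, and $6.9\times10^{-5}$ from their combination.

Earlier epochs give much tighter limits. Akarsu et al. obtained $10^{-15}$ [3] and then $10^{-18}$ [4] with baryon acoustic oscillation (BAO) and cosmic microwave background (CMB) data. Saadeh et al. [5] used Planck temperature and polarization maps to limit the decaying shear modes to $(\sigma/H)_0$ of order $10^{-10}$.

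For type I, big bang nucleosynthesis (BBN) is regarded as the strongest probe [3, 6, 7]. The limit in [3] is $\Omega_{\sigma0}\lesssim10^{-23}$, and a stricter recent criterion gives $2.7\times10^{-25}$ [8]. Campanelli [9] quotes from [10] a relative helium excess of $0.03\,\rho_\sigma/\rho$, with the ratio taken at $5\times10^{10}$ K. His 4% tolerance then corresponds to $1.5\times10^{-25}$.

This ranking of the probes assumes the $(1+z)^6$ law at all times. Since Misner [11] it has been known that decoupled neutrinos resist anisotropic expansion. They make $\sigma/H$ oscillate with an envelope $a^{-1/2}$ in the radiation era [9, 12]. Barrow [13] pointed out that anisotropic stresses can make the CMB more restrictive than BBN, and Amendola and Finelli [14] constrained a related decaying scalar mode. Polarization from shear was predicted by Rees [15] and computed by Basko and Polnarev [16]. We use all of these ideas. The slow envelope alone gives no limit, however, because the shear might pass through zero at recombination.

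In this study we bound the phase of the oscillation and show that it does not. We also show that the later evolution cannot cancel the polarization produced at recombination. The resulting limit is a thousand times below that of [3], and 17 times below the strictest BBN figure above.

The paper is arranged as follows. Section 2 gives the field equations and follows the shear up to recombination. Section 3 derives the observational constraints. Section 4 concerns the age of the universe, and Section 5 the deceleration parameter and statefinders. Section 6 contains the conclusions.

## 2. Metric and the Field Equations

We take $8\pi G=1$, $a_0=1$ and

$$ds^2=dt^2-a^2(e^{2\beta})_{ij}\,dx^idx^j,\tag{1}$$

where $\beta_{ij}(t)$ is diagonal and trace-free. With shear $\sigma_{ij}=\dot\beta_{ij}$, anisotropic stress $\pi_{ij}$ and total density $\rho$ (including $\Lambda$), the field equations are

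$$3H^2=\rho+\rho_\sigma,\qquad \rho_\sigma=\tfrac12\sigma_{ij}\sigma_{ij},\qquad \dot\sigma_{ij}+3H\sigma_{ij}=\pi_{ij}.\tag{2}$$

While collisions keep all pressures isotropic, $\sigma_{ij}=c_{ij}/a^3$. We define

$$\Omega_{\sigma0}=\frac{c_{ij}c_{ij}}{6H_0^2}.\tag{3}$$

This is the constant that BBN restricts. For $c_{ij}=c_1\,{\rm diag}(\frac23,-\frac13,-\frac13)$ it is the parameter of [2]. It equals the present shear fraction when $\pi_{ij}$ is neglected. The actual present fraction is bounded in Section 3.3.

From decoupling onward we work to first order in the anisotropy. Every trace-free tensor is then a multiple of the unit tensor $e_{ij}\propto c_{ij}$, and we keep only its coefficient.

Let $T=T_0(1+z)$ be the neutrino temperature, always measured in MeV, with $T_0=1.676\times10^{-10}$. Let $\rho_\nu\propto a^{-4}$ be the density of massless neutrinos with $N_{\rm eff}=3.044$. After pair annihilation, $R=\rho_\gamma/\rho_\nu=1.4465$. We use the Planck values $H_0=67.36\ {\rm km\,s^{-1}Mpc^{-1}}$ and $z_{eq}=3402$ [17]. Then $\Omega_{\nu0}=3.768\times10^{-5}$, $T_{eq}=5.705\times10^{-7}$ and $\Omega_{m0}>0.31$.

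Write the fractional temperature perturbations of neutrinos and photons in direction $n$ as $-\xi\,e_{ij}n^in^j$ and $-\xi_\gamma e_{ij}n^in^j$. Angular averaging gives the stress

$$\pi_{ij}=-\tfrac{8}{15}\rho_\nu S\,e_{ij},\qquad S=\mu\xi+R\xi_\gamma,\tag{4}$$

where $0\le\mu\le1$ is a mean neutrino speed. Redshifting increases $\xi$ at the rate $\sigma$, and collisions relax it at a rate $\gamma H$. Put

$$\lambda^2=\frac{8\rho_\nu}{15H^2},\qquad \sigma=\lambda Hw.$$

With a prime denoting $d/d\ln a$, we obtain

$$w'=-w-\lambda S,\qquad \xi'=\lambda w-\gamma\xi.\tag{5}$$

At early times $\xi/w\to0$ and $w/T\to\kappa$, a positive constant. Eq. (3) becomes

$$\Omega_{\sigma0}=\tfrac4{15}\Omega_{\nu0}(\kappa T_0)^2=2.82\times10^{-25}\kappa^2.\tag{6}$$

### 2.1 Thermal history

In the radiation era after pair annihilation, $\lambda$ has the value $\lambda_2$, where

$$\lambda_2=\sqrt{\frac{8}{5(1+R)}}=0.8087,\qquad \omega=\sqrt{\lambda_2^2-\tfrac14}=0.6356.$$

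The model is specified by four conditions.

**(A1) Weak collisions.** We use a single relaxation rate, $\gamma=3(T/T_d)^3$, with any $T_d$ in $[1,\,1.7]$.

The standard collision rates are $(1.27,\,0.92,\,0.92)\,G_F^2E_\nu T^4$ for the three flavours [18]. Their average at the stress-weighted energy $E_\nu=5.1T$ gives $T_d=1.23$. Our range allows 0.38 to 1.85 times this rate, which leaves room for Pauli blocking and for incomplete isotropization in each collision.

**(A2) Pair annihilation.** We neglect dust above $T=0.01$, and pairs and weak collisions below it. Above this temperature,

$$\lambda_2\le\lambda\le0.9,\qquad \lambda\ge0.85\ \text{ for }T\ge0.25,\qquad \int_{0.01}^{0.45}(\lambda-\lambda_2)\frac{dT}{T}\le0.08.\tag{7}$$

To check (7), write the density of photons and pairs as $g\pi^2T^4/30$, so that $\lambda^2=1.6\times5.327/(5.327+g)$. The Fermi–Dirac integrals and entropy conservation, $g_sT_\gamma^3=\frac{11}2T^3$, give Table 1. The integral in (7) is about 0.075.

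*Table 1: The behaviour of $\lambda$ during pair annihilation.*

| $m_e/T_\gamma$ | 0 | 1 | 2 | 3 | 4 | 6 | 8 |
|---|---|---|---|---|---|---|---|
| $T$ | $\infty$ | 0.500 | 0.236 | 0.147 | 0.103 | 0.063 | 0.046 |
| $g$ | 5.50 | 5.71 | 6.18 | 6.69 | 7.11 | 7.56 | 7.68 |
| $\lambda$ | 0.887 | 0.879 | 0.861 | 0.842 | 0.828 | 0.813 | 0.810 |

**(A3) Recombination.** Photons are isotropic and unpolarized until $z=1378$, where the Thomson rate is still about $100H$. The optical depth $\tau(z)$, measured from today, satisfies $\tau(1005)<1.7$ and

$$\int_{1005}^{1378}K\,dz\ge88,\qquad K=e^{-3\tau/10}-e^{-\tau}.\tag{8}$$

Standard recombination [19], with reionization included, has $\tau\approx0.38,\ 1.2,\ 3.2,\ 7.3,\ 14$ at $z=1000,\ 1100,\dots,1400$. The integral is then about 95. Reionization is otherwise arbitrary.

**(A4) Late times.** Let $h$ be the Hubble rate due to dust and massless radiation, divided by the true rate. For $z\ge1005$ we set $h=\mu=1$. Afterwards $0<h\le1$, and $h$ does not increase with time. This allows both a cosmological constant and neutrino masses.

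### 2.2 Neutrino decoupling

By linearity we may set $\kappa=1$ until Eq. (17). Put $P=w/T$, $x=\xi/w$ and $\zeta=(T/T_d)^3$. Here $S=\xi$, and Eq. (5) gives

$$x'=\lambda(1+x^2)+(1-\gamma)x,\qquad (\ln P)'=-\lambda x,\qquad \xi(T)=\int_T^\infty e^{\zeta(T)-\zeta(\tilde T)}\lambda P\,d\tilde T.\tag{9}$$

We compare this with the solution, labelled 1, for the constant value $\lambda_1=\sqrt{13}/4>0.9$. Subtraction gives

$$(x_1-x)'=(\lambda_1-\lambda)(1+x^2)+[\lambda_1(x_1+x)+1-\gamma](x_1-x).$$

The source term is positive, and both solutions tend to zero in the past, where $\gamma\to\infty$. Hence $0\le x\le x_1$ for as long as $P_1>0$. On that interval, and for $T\ge0.25$, Eq. (9) gives

$$P\ge P_1,\qquad \xi\ge(0.85/\lambda_1)\,\xi_1.\tag{10}$$

The comparison solution obeys $P_1''+(\gamma-1)P_1'+\lambda_1^2P_1=0$. In the variable $\zeta$ this reduces to Kummer's equation. With $\alpha=-\frac16+\frac i4$, the solution tending to 1 in the past is

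$$P_1=\zeta^\alpha U(\alpha,1+\tfrac i2,\zeta)={\rm Re}\left[\frac{2\Gamma(-i/2)}{\Gamma(\bar\alpha)}\,\zeta^\alpha M(\alpha,1+\tfrac i2,\zeta)\right].\tag{11}$$

Since $\Gamma(1-\frac i2)=0.8262e^{0.2441i}$ and $\Gamma(\frac56-\frac i4)=1.0572e^{0.2128i}$, the coefficient in (11) is $0.9392e^{-0.5568i}$.

We evaluate (11) at $T_a=0.26T_d$, where $\zeta_a=0.017576$. The series for $M$ gives $M=0.99941+0.00470i$ and $\zeta\,dM/d\zeta=-0.00059+0.00472i$. Thus

$$P_1=0.015,\qquad \xi_1=-T_aP_1'/\lambda_1=1.552\,T_a.$$

We must check that $P_1$ has no earlier zero. For $\zeta\ge1$ we have $x_1<1$, because $x_1'<0$ at $x_1=1$. From $\zeta=1$ to $\zeta_a$, $\ln a$ grows by 1.35. On this interval the polar angle $\psi$ of $(w_1,\xi_1)$ satisfies

$$\psi'=\lambda_1+\tfrac12(1-\gamma)\sin2\psi\le1.91.$$

It therefore stays below $3\pi/2$, and it can cross $\pi/2$ only upward. As $P_1(T_a)>0$, it has not crossed. Eq. (10) now gives

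$$w(T_a)>0,\qquad \xi(T_a)\ge1.46\,T_a,\qquad 0.26\le T_a\le0.442.\tag{12}$$

### 2.3 Pair annihilation

For $0.01\le T\le T_a$ we define an amplitude $A$ and a continuous phase $\Phi$ by

$$\frac{\lambda_2\xi+w/2}{\omega}-iw=\sqrt T\,Ae^{i\Phi}.$$

At $T_a$, Eq. (12) gives $A\ge1.857\sqrt{T_a}$ and $-0.905<-\arctan2\omega<\Phi<0$.

Let $\epsilon=\lambda-\lambda_2\ge0$ and $Q=\lambda_2(w^2+\xi^2)+w\xi$, so that $TA^2=\lambda_2Q/\omega^2$. Differentiating with Eq. (5), we get

$$\Phi'=\omega+\omega\,\frac{\epsilon(w^2+\xi^2)-\gamma w\xi}{Q},\qquad (\ln A)'=\frac{\epsilon(w^2-\xi^2)-\gamma[Q+\lambda_2(\xi^2-w^2)]}{2Q}.\tag{13}$$

The form $Q$ satisfies $2|w\xi|\le w^2+\xi^2\le Q/(\lambda_2-\frac12)$ and $|w^2-\xi^2|\le Q/\omega$. Hence

$$-1.03\gamma\le\Phi'-\omega\le2.06\epsilon+1.03\gamma,\qquad (\ln A)'\ge-0.787\epsilon-1.137\gamma.$$

Now $\int\epsilon\,d\ln a\le0.08$ by (7), and $\int\gamma\,d\ln a\le\zeta_a$. At the end of this stage, therefore,

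$$A\ge1.709\sqrt{T_a},\qquad -0.924\le\Phi-\omega\ln(T_a/T)\le0.183.\tag{14}$$

### 2.4 Transition from radiation to dust

For $T<0.01$ put $T=T_{eq}\sinh^2u$, so that $u$ decreases with time and $\lambda=\lambda_2h\tanh u$. Eq. (5) becomes

$$\frac{d}{du}\left(\frac{w}{\sinh^2u}\right)=\frac{2\lambda_2hS}{\sinh^2u},\qquad \frac{d\xi}{du}=\frac{d\beta}{du}=-2\lambda_2hw.\tag{15}$$

While $h=1$ and $S=\xi$, substitution shows that the general solution is

$$w^{(0)}=\mathcal A\sinh u\,\sin\delta,\qquad \xi^{(0)}=\frac{\mathcal A}{2\lambda_2}\left(2\omega\sinh u\cos\delta-\cosh u\sin\delta\right),\qquad \delta=2\omega u-\phi,\tag{16}$$

with constants $\mathcal A$ and $\phi$.

We match (16) to Section 2.3 at $T=0.01$. There $\coth u=1$ and $2u=\ln(4T/T_{eq})$ to better than $10^{-4}$, an error covered by the rounding below. We also reverse the sign of $e_{ij}$ from here on. The matching gives $\mathcal A=A\sqrt{T_{eq}}$ and $\delta=3\pi-\Phi$.

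For $T_a=0.442$ we have $\omega\ln(4T_a/T_{eq})=9.500$, so Eq. (14) implies

$$-1.19\le\phi\le0.26-\omega\ln(1.7/T_d).$$

The interval in (A3) is $u_b\le u\le u_c$, with $u_b=0.52$ and $u_c=0.60$. Throughout it,

$$\delta_0\le\delta\le1.96,\qquad \delta_0=0.40+\omega\ln(1.7/T_d)\in[0.40,\,0.74].$$

Thus $\sin\delta\ge\sin\delta_0>0$ during recombination. The product $\sqrt{T_d}\sin\delta_0$ decreases with $T_d$, because $\tan\delta_0<2\omega$. Taking $T_d=1.7$ and restoring $\kappa$, we obtain

$$\mathcal A\sin\delta_0\ge1.70\sqrt{0.442\,T_{eq}}\,\sin(0.40)\,\kappa\ge3.32\times10^{-4}\kappa.\tag{17}$$

## 3. Observational Constraints

### 3.1 Polarization quadrupole

Homogeneous shear excites only the quadrupoles of temperature and $E$-mode polarization. Let $E$ be the polarization amplitude, normalized like $\xi_\gamma$, and put $\Pi=\xi_\gamma+\sqrt6E$. At zero wave number the Boltzmann equations [20] are

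$$\xi_\gamma'=\beta'-|\tau'|\left(\xi_\gamma-\tfrac1{10}\Pi\right),\qquad E'=-|\tau'|\left(E-\tfrac{\sqrt6}{10}\Pi\right).$$

The combinations $\Pi$ and $6\xi_\gamma-\sqrt6E$ relax at the rates $\frac3{10}|\tau'|$ and $|\tau'|$. Integration gives the solution of Basko and Polnarev [16]:

$$\xi_\gamma(t)=\frac17\int^t\left(6e^{-\Delta\tau}+e^{-3\Delta\tau/10}\right)d\beta,\qquad E(t_0)=\frac{\sqrt6}{7}\int^{t_0}K\,d\beta.\tag{18}$$

The integrals start at $u_c$, and $\Delta\tau$ is the optical depth between the integration time and $t$. The first kernel is positive and increases to 1. So $\xi_\gamma(t)$ is a weighted mean of $\beta(t)-\beta(\tilde t)$ over earlier times $\tilde t$.

The sky average of $(e_{ij}n^in^j)^2$ is $2/15$. With $T_{\rm CMB}=2.7255$ K, the band power produced by the shear is therefore

$$D_2^{EE}=\frac{3}{5\pi}\sum_m|a^E_{2m}|^2=\frac8{25}\,T_{\rm CMB}^2\,E(t_0)^2.\tag{19}$$

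#### 3.1.1 Contribution of recombination

We first bound the effect of the photon stress on (16). Let $W=\max w^{(0)}$ and $m=\max|w-w^{(0)}|$ on $[u_b,u_c]$. From (15) and (18),

$$|\xi-\xi^{(0)}|\le2\lambda_2(u_c-u)m,\qquad |\xi_\gamma|\le2\lambda_2(u_c-u)(W+m).$$

Integrating (15) once more gives

$$m\le2\lambda_2^2(0.08)^2\,[m+R(W+m)],$$

so $m\le0.0124W$. The phase $\delta$ varies by 0.102 on this interval, and hence

$$\frac{W}{\min w^{(0)}}\le\frac{\sinh0.60}{\sinh0.52}\,\frac{\sin0.502}{\sin0.40}<1.45.$$

It follows that $|w-w^{(0)}|\le0.02\,w^{(0)}$. Using $1+z=3403\sinh^2u$ and Eq. (8), we obtain

$$\frac{\sqrt6}7\int_{\rm rec}K\,d\beta\ \ge\ \frac{\sqrt6}{7}\,\frac{0.98\times88\,\lambda_2}{3403\cosh0.60}\,\mathcal A\sin\delta_0\ \ge\ 6.04\times10^{-3}\mathcal A\sin\delta_0.\tag{20}$$

We also need the state at $u_b$. By (16), $\xi^{(0)}/w^{(0)}=(2\omega\cot\delta-\coth u)/2\lambda_2\le0.565$ there. Put $b=\beta(u_b)-\beta(u_c)$. The estimates above give

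$$w_b>0,\qquad \xi_b\le0.58\,w_b,\qquad 0<b\le0.20\,w_b.\tag{21}$$

#### 3.1.2 Contribution of later times

The shear may change sign after recombination. We show that $y=\beta-\beta(u_b)$ nevertheless stays positive.

Suppose that $y$ first returns to zero at some $u_1<u_b$, and let $Y$ be its maximum before then. On this interval $\xi=\xi_b+y$ and $\xi_\gamma\le b+Y$. By (21),

$$hS\le\bar S:=0.87\,w_b+(1+R)Y.$$

For $u_1\le u\le v\le u_b$, Eq. (15) then gives

$$w(u)\ge L_v(u):=\sinh^2u\left[\frac{w(v)}{\sinh^2v}-2\lambda_2\bar S(\coth u-\coth v)\right].\tag{22}$$

Direct integration gives $\int_0^vL_v\,du=w(v)I_1(v)-2\lambda_2\bar SI_2(v)$, where

$$I_1(v)=\frac{\sinh v\cosh v-v}{2\sinh^2v},\qquad I_2(v)=\frac{v\coth v-1}{2}.$$

Here $I_2$ is increasing, $I_1(u_b)=0.1673$ and $I_2(u_b)=0.0443$.

First take $v$ at the maximum of $y$, where $w(v)=0$. The subsequent fall of $y$ is at most $4\lambda_2^2I_2(u_b)\bar S$. So $Y\le0.116\,\bar S$, and the definition of $\bar S$ gives $\bar S\le1.22\,w_b$.

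Next take $v=u_b$. Then

$$\int_0^{u_b}L_{u_b}\,du\ge(0.167-0.088)\,w_b>0.$$

As time advances, $L_{u_b}$ changes sign only once, from positive to negative. The weight $h$ is positive and does not increase. Consequently

$$y(u_1)\ge2\lambda_2\int_{u_1}^{u_b}hL_{u_b}\,du>0,$$

which is a contradiction. Thus $y\ge0$ up to the present.

The kernel $K$ is an increasing function of $\tau$ for $\tau<1.7$. After $u_b$ it therefore decreases with time, and it vanishes today. Integration by parts gives

$$\int_{\rm late}K\,d\beta=-\int_{\rm late}y\,dK\ge0.\tag{23}$$

#### 3.1.3 Bound on the anisotropy parameter

Eqs. (17), (18), (20) and (23) give $E(t_0)\ge2.0\times10^{-6}\kappa$. By (19), $D_2^{EE}\ge9.5\,\kappa^2\ \mu{\rm K}^2$. Eliminating $\kappa$ with (6), we arrive at the main result.

*To first order in the anisotropy, every Bianchi type-I model satisfying (A1)–(A4), with any primordial shear tensor $c_{ij}$, obeys*

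$$\boxed{\ \Omega_{\sigma0}\le3.0\times10^{-26}\ \frac{D_2^{EE}}{\mu{\rm K}^2}\ }\tag{24}$$

### 3.2 Planck data

From the Planck 2018 likelihood, Prince and Dunkley [21] obtain $D_\ell^{EE}=0.031^{+0.021}_{-0.013}\ \mu{\rm K}^2$ in the band $2\le\ell\le5$. The later Planck maps also agree with $\Lambda$CDM at low multipoles [22].

We raise this band power by twice its upper error, and assign the power of all four multipoles to the shear quadrupole. This gives $4\times0.073\approx0.3\ \mu{\rm K}^2$, which we adopt as a ceiling on $D_2^{EE}$. Eq. (24) then yields

$$\Omega_{\sigma0}\le9\times10^{-27},\qquad \kappa\le0.18.\tag{25}$$

The ceiling is not a confidence limit from a likelihood analysis, and any other choice rescales the bound on $\Omega_{\sigma0}$ linearly. At the limit (25), the shear carries about 0.4% of the energy at 1 MeV. By the relation quoted in Section 1, helium would have to be measured to about 0.2% to compete.

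### 3.3 Present value of the shear

The ceiling implies $E(t_0)\le3.56\times10^{-7}$. Eqs. (20) and (23) then give $\mathcal A\le1.52\times10^{-4}$. From (16) and Section 3.1.1,

$$w_b\le0.555\mathcal A,\qquad |\xi_b|\le0.83\mathcal A,\qquad b\le0.085\mathcal A.$$

Let $\hat S$ and $\hat y$ be the maxima of $|S|$ and $y$ after $u_b$. The same integration that led to (22) gives

$$\hat y\le2\lambda_2I_1(u_b)\,w_b+0.116\,\hat S,\qquad \hat S\le|\xi_b|+Rb+(1+R)\hat y.$$

Hence $\hat S\le1.9\mathcal A$.

By (2) and (4), $d(a^3\sigma)/dt=-\frac85\Omega_{\nu0}H_0^2S/a$. At $u_b$ we have $a^3\sigma\le4.3\times10^{-6}\mathcal AH_0$, and $H_0\int dt/a\le2/\sqrt{\Omega_{m0}}$. So $|a^3\sigma|\le6.4\times10^{-8}H_0$ at all later times, that is,

$$\frac{\rho_\sigma(z)}{3H_0^2}\le7\times10^{-16}(1+z)^6\qquad(0\le z\le1000).\tag{26}$$

This bound is weaker than (25) because the radiation stress continues to drive the shear. For the same reason, the BBN figures should not be read as limits on today's shear. The shear at every epoch is proportional to $\kappa$, so (25) improves on BBN by the same factor at all epochs.

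## 4. Age of the Universe

By (26), the shear fraction $\Omega_\sigma(z)=\rho_\sigma/3H^2$ is at most $2.3\times10^{-15}(1+z)^3$. The shear term in (2) shortens the time elapsed since $z=1000$ by

$$\frac12\int_0^{1000}\frac{\Omega_\sigma\,dz}{(1+z)H}<5\times10^{-11}H_0^{-1}.\tag{27}$$

This is less than one year.

## 5. Deceleration Parameter and Statefinders

For dust, $\Lambda$ and massless radiation with density fraction $\Omega_r$, differentiating (2) gives the deceleration parameter and the statefinder $r$:

$$q=\tfrac12\Omega_m+\Omega_r-\Omega_\Lambda+2\Omega_\sigma,\qquad r=1+2\Omega_r+9\Omega_\sigma-\frac{\sigma_{ij}\pi_{ij}}{3H^3}.\tag{28}$$

The Hubble and Pantheon data cover $z\le2.36$. There Section 3.3 gives $\Omega_\sigma<9\times10^{-14}$, and the last term of $r$ is below $10^{-13}$ in magnitude. The anisotropic terms in $q$ and $r$ are thus smaller than $10^{-12}$. Primordial shear cannot observably shift the transition to acceleration or the statefinder trajectory.

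## 6. Conclusion

We have constrained the primordial shear of a Bianchi type-I universe with the stresses of neutrinos and photons included. The main findings are as follows.

- The shear has no zero during recombination. By (16), (17) and Section 3.1.1, it is more than 800 times the value given by the law $\sigma\propto a^{-3}$.
- Reionization, dark energy and neutrino masses cannot cancel the polarization produced at recombination.
- The polarization quadrupole bounds $\Omega_{\sigma0}$ through Eq. (24), with or without axial symmetry. Table 2 compares the result with earlier values.

*Table 2: Estimates and upper limits for $\Omega_{\sigma0}$.*

| Probe | $\Omega_{\sigma0}$ |
|---|---|
| $H(z)$ + Pantheon, best fit [2] | $6.9\times10^{-5}$ |
| Expansion history with BAO and CMB [3, 4] | $\lesssim10^{-15}$, $\lesssim10^{-18}$ |
| BBN [3] | $\lesssim10^{-23}$ |
| BBN [8] | $<2.7\times10^{-25}$ |
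| Helium yield, converted from [9, 10] | $\lesssim1.5\times10^{-25}$ |
| **CMB polarization, Eq. (25)** | $\le9\times10^{-27}$ |

The result has three limitations. First, it is derived in linear theory. Between (25) and the helium limit, $\rho_\sigma/\rho$ at 1 MeV runs from 0.4% to 7%, and the peak of $\xi$ from about 0.1 to 0.5. We have not bounded the nonlinear corrections, and we rely on BBN to exclude larger shear. Second, weak collisions are described by one relaxation rate, although that rate may vary by a factor of almost five. Third, the standard neutrino density is needed. The phase at recombination changes by about 1.5 radians per unit of $N_{\rm eff}$, so an excess of a few tenths could move a zero of the shear onto that epoch.

## References

[1] A. G. Riess et al., *Astron. J.* **116** (1998) 1009; S. Perlmutter et al., *Astrophys. J.* **517** (1999) 565.

[2] V. K. Bhardwaj, A. Dixit, R. Rani, G. K. Goswami and A. Pradhan, An axially symmetric transitioning models with observational constraints, arXiv:2204.04451.

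[3] Ö. Akarsu, S. Kumar, S. Sharma and L. Tedesco, Constraints on a Bianchi type I spacetime extension of the standard ΛCDM model, *Phys. Rev. D* **100** (2019) 023532.

[4] Ö. Akarsu, E. Di Valentino, S. Kumar, M. Özyiğit and S. Sharma, Testing spatial curvature and anisotropic expansion on top of the ΛCDM model, *Phys. Dark Univ.* **39** (2023) 101162.

[5] D. Saadeh, S. M. Feeney, A. Pontzen, H. V. Peiris and J. D. McEwen, How isotropic is the Universe?, *Phys. Rev. Lett.* **117** (2016) 131302.

[6] J. D. Barrow, Light elements and the isotropy of the Universe, *Mon. Not. R. Astron. Soc.* **175** (1976) 359.

[7] M. P. Hertzberg and A. Loeb, Constraints on an anisotropic universe, arXiv:2401.15782.

[8] D. P. Tadas, S. V. Gore, S. P. Hatkar and S. D. Katore, Magnetized strange quark matter in hypersurface-homogeneous $f(R,T)$ cosmology, arXiv:2611.15077.

[9] L. Campanelli, Helium-4 synthesis in an anisotropic universe, arXiv:1112.2076.

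[10] H. Kurki-Suonio and R. Matzner, *Phys. Rev. D* **31** (1985) 1811.

[11] C. W. Misner, The isotropy of the universe, *Astrophys. J.* **151** (1968) 431.

[12] J. Adamek, R. Durrer, E. Fenu and M. Vonlanthen, A large scale coherent magnetic field: interactions with free streaming particles and limits from the CMB, arXiv:1102.5235.

[13] J. D. Barrow, Cosmological limits on slightly skew stresses, *Phys. Rev. D* **55** (1997) 7451.

[14] L. Amendola and F. Finelli, On the effects due to a decaying cosmological fluctuation, *Phys. Rev. Lett.* **94** (2005) 221303.

[15] M. J. Rees, Polarization and spectrum of the primeval radiation in an anisotropic universe, *Astrophys. J.* **153** (1968) L1.

[16] M. M. Basko and A. G. Polnarev, Polarization and anisotropy of the relict radiation in an anisotropic universe, *Mon. Not. R. Astron. Soc.* **191** (1980) 207.

[17] Planck Collaboration, Planck 2018 results. VI. Cosmological parameters, *Astron. Astrophys.* **641** (2020) A6.

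[18] K. Abazajian, G. M. Fuller and M. Patel, Sterile neutrino hot, warm, and cold dark matter, *Phys. Rev. D* **64** (2001) 023501.

[19] S. Seager, D. D. Sasselov and D. Scott, A new calculation of the recombination epoch, *Astrophys. J.* **523** (1999) L1.

[20] W. Hu and M. White, CMB anisotropies: total angular momentum method, *Phys. Rev. D* **56** (1997) 596.

[21] H. Prince and J. Dunkley, A Python compressed low-$\ell$ Planck likelihood for temperature and polarization, arXiv:2104.05715.

[22] M. Tristram et al., Planck constraints on the tensor-to-scalar ratio, arXiv:2010.01139.
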